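\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[centering]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\hdim}{\dim_H}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{On the Hausdorff dimension of Dirichlet non-improvable matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension of the set of Dirichlet non-improvable numbers is known from the theory of continued fractions. We study the same problem for $m\times n$ matrices, with $\psi(t)=(1-t^{-\tau})/t$ as the model case. For all $m$ and $n$ we compute the Hausdorff dimension of the set of matrices that are not $\psi$-Dirichlet when $\tau<1/(60(m+n))$, a range of optimal order, and when $\tau$ exceeds an explicit threshold, which is $1$ for square matrices. The two formulas are different. As $\tau\to\infty$, the dimension tends to
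\[
\tfrac12\big(mn-m-n+\gcd(m,n)\big),
\]
which is positive as soon as $m,n\ge2$. This number is a lower bound for every $\psi$ with $t\psi(t)<1$, which answers a question of Kleinbock and Wadleigh. The proofs rest on a stability version of Haj\'os's theorem and on a mixing theorem for small balls in the space of lattices.
\end{abstract}

\maketitle

\section{Introduction}

Dirichlet's theorem gives a rate of rational approximation that is valid for every system of linear forms and at every height. A basic problem of uniform approximation is to decide how often this rate can be improved. Let $m,n\ge1$, put $d=m+n$, and let $\|\cdot\|$ be the supremum norm.

\begin{thm}[Dirichlet]
For every $A\in M_{m,n}(\R)$ and $t>1$ there are $p\in\Z^m$ and $q\in\Z^n\setminus\{0\}$ with $\|Aq-p\|^m\le 1/t$ and $\|q\|^n<t$.
\end{thm}

Following Kleinbock and Wadleigh \cite{KW}, call $A$ \emph{$\psi$-Dirichlet} if the system
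\begin{equation}\label{eq:sys}
\|Aq-p\|^m<\psi(t),\qquad \|q\|^n<t,\qquad p\in\Z^m,\ q\in\Z^n\setminus\{0\}
\end{equation}
is soluble for all large $t$. Write $E_{m,n}(\psi)$ for the set of matrices that are not $\psi$-Dirichlet. Unless stated otherwise, $\psi$ is positive and non-increasing, and
\[
F(t):=1-t\psi(t)
\]
is positive and non-increasing. Put
\[
\tau=\liminf_{t\to\infty}\frac{\log (1/F(t))}{\log t}\in[0,\infty].
\]

When $m=n=1$, membership in $E_{1,1}(\psi)$ is governed by the products of two consecutive partial quotients \cite{KW}. This connects the problem with large partial quotients \cite{WW,HWX} and with shrinking targets for the Gauss map \cite{LWWX}. Xiao \cite{Xiao} recently treated such products with moving targets. For $E_{1,1}(\psi)$ itself, the analogue of the Jarn\'ik--Besicovitch theorem is the following.

\begin{thm}[Hussain, Kleinbock, Wadleigh and Wang \cite{HKWW}]\label{t:HKWW}
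We have $\hdim E_{1,1}(\psi)=2/(2+\tau)$.
\end{thm}

For $d\ge3$ one works instead with a diagonal flow on the space of lattices, and the targets shrink to the set of critical lattices of the cube. Kleinbock and Wadleigh asked two questions about this case \cite[\S4]{KW}. Is $E_{m,n}(\psi)$ non-empty whenever $t\psi(t)<1$? What is its Lebesgue measure? The second was answered by Kleinbock, Str\"ombergsson and Yu \cite{KSY} and by Str\"ombergsson and Yu \cite{SY}. In particular, the set is null when $\tau>0$. A Hausdorff theory is available for the inhomogeneous problem \cite{KK,BS}, where the targets are neighbourhoods of infinity. We have not found in the literature any value of $\hdim E_{m,n}(\psi)$ with $d\ge3$ and $\tau>0$.

To state our result, let $h=\gcd(m,n)$ and define
\begin{equation}\label{eq:const}
\begin{aligned}
\lambda&=\frac1m+\frac1n,&\qquad \kappa&=\frac{m(m+1)+n(n+1)}2-2,\\
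\delta&=\frac{mn-d+h}{2},& b&=\frac{d(d-h)+2h}{2mn}.
\end{aligned}
\end{equation}

\begin{thm}\label{t:main}
Let $d\ge3$ and $\tau_1=\max\{1,(d-2)(d-h)/(2mn)\}$.
\begin{enumerate}[\upshape(1)]
\item If $\tau<1/(60d)$, then
\[
\hdim E_{m,n}(\psi)=\frac{d-\kappa\tau}{\lambda+\tau}.
\]
\item If $\tau_1<\tau\le\infty$, then
\[
\hdim E_{m,n}(\psi)=\delta+\frac{b}{\lambda+\tau}.
\]
\item If $\tau\ge1/\max\{m,n\}$, then $\delta\le \hdim E_{m,n}(\psi)\le mn/2$.
\end{enumerate}
\end{thm}

The lower bound in (3) needs no monotonicity and no condition on $\tau$. This answers the first question of Kleinbock and Wadleigh in a quantitative form.

\begin{thm}\label{t:sharp}
If $0<\psi(t)<1/t$ for all large $t$, then $E_{m,n}(\psi)$ is non-empty and $\hdim E_{m,n}(\psi)\ge\delta$. Equality holds for suitable $\psi$.
\end{thm}

Part (1) of Theorem \ref{t:main} depends on a mixing theorem. Let $G=\SL_d(\R)$, let $\cX=G/\SL_d(\Z)$ with its invariant probability measure $\mu$, and let $B(r)$ be the open ball of radius $r$ about the identity of $G$. Put $D=d^2-1$ and
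\[
g_T=\operatorname{diag}(T^{1/m}I_m,\,T^{-1/n}I_n).
\]

\begin{thm}\label{t:mix}
Let $d\ge3$ and let $\Omega\subset\cX$ be compact. There is $r_0>0$ such that, whenever $T^{-1/(30d)}\le r\le r_0$ and $x,y\in\Omega$,
\[
\mu\big(g_TB(r)x\cap B(r)y\big)\asymp r^{2D}.
\]
The implied constants depend only on $d$ and $\Omega$.
\end{thm}

\begin{rem}
Both formulas in Theorem \ref{t:main} reduce to Theorem \ref{t:HKWW} when $m=n=1$. The first is the one that equidistribution predicts. The second is of arithmetic origin. For $\tau>1$, the system \eqref{eq:sys} can fail at a large height only if that height is very close to a perfect $\operatorname{lcm}(m,n)$-th power. The integer $\delta$ is the largest area of a rational Dyck path in an $m\times n$ rectangle. For square matrices we obtain
\[
\hdim E_{n,n}(\psi)=\frac{n(n-1)}2+\frac{n+1}{2+n\tau}\qquad(\tau>1).
\]
\end{rem}

\begin{rem}
The ranges in Theorem \ref{t:main}(1) and Theorem \ref{t:mix} are optimal up to absolute constants. Indeed, the formula in (1) is negative for $\tau>5/d$. Also, the $r$-neighbourhood of $g_TB(r)x$ has measure $O(T^dr^D)$, so $1/(30d)$ cannot be replaced by a number larger than $d/(d^2-1)$. We do not determine the exact dimension for $1/(60d)\le\tau\le\tau_1$. Part (3) locates it within $(d-h)/2$ once $\tau\ge1/\max\{m,n\}$.
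\end{rem}

The paper is organized as follows. Section 2 describes the lattices near the critical locus. Section 3 proves Theorem \ref{t:mix}. The upper bounds are proved in Section 4 and the lower bounds in Section 5.

\section{Preliminaries}

Throughout, $d\ge3$. We write $f\ll g$ if $f\le Cg$, and $f\asymp g$ if also $g\ll f$. Constants may depend on $m$, $n$, fixed exponents, a compact set $\Omega$ and an arbitrarily small $\epsilon>0$. Lebesgue measure is denoted by $|\cdot|$. The indices $1,\dots,d$ are divided into $I=\{1,\dots,m\}$ and $J=\{m+1,\dots,d\}$, and $g_{II},g_{IJ},g_{JI},g_{JJ}$ are the corresponding blocks of a matrix $g$.

\subsection{The space of lattices}

We identify $\cX$ with the space of unimodular lattices in $\R^d$. Put
\[
u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\qquad u^-_B=\begin{pmatrix}I_m&0\\B&I_n\end{pmatrix},
\]
and let $U$ and $U^-$ be the groups of these matrices. Let $P$ and $P^+$ be the groups of lower and upper block triangular matrices in $G$, and put $P(r)=P\cap B(r)$ and $P^+(r)=P^+\cap B(r)$. Note that $g_Tu_Ag_T^{-1}=u_{T^\lambda A}$ and $\lambda mn=d$. For $T\ge1$, conjugation by $g_T$ does not expand $P$, and conjugation by $g_T^{-1}$ does not expand $P^+$.

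For $0\le r<1$ consider the compact set
\[
K_r=\{\Lambda\in\cX:\Lambda\cap(r-1,1-r)^d=\{0\}\}.
\]
For small $r$ we have $B(r)K_r\subset K_{Cr}$. The following is a form of the Dani correspondence; compare \cite[\S4]{KW}.

\begin{lem}\label{l:dani}
Let $t$ and $T$ be large, and let $r$ be small.
\begin{enumerate}[\upshape(1)]
\item If \eqref{eq:sys} is insoluble at $t$, then $g_tu_A\Z^d\in K_{F(t)}$.
\item If $g_Tu_A\Z^d\in K_r$ and $dr\le F(T)$, then \eqref{eq:sys} is insoluble at $t=(1-r)^nT$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), a non-zero lattice point in the cube would give a solution, because $(1-F(t))^m/t\le\psi(t)$. In (2), a solution would give such a point, because $\psi(t)\le(1-dr)/t\le(1-r)^m/T$.
\end{proof}

We use two known results. Haj\'os's theorem \cite{Hajos} says that $K_0$ consists of the lattices $v\Z^d$, where $v$ becomes upper triangular unipotent after a permutation of the coordinates. By \cite[Theorem 1.3]{KSY},
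\begin{equation}\label{eq:KSY}
\mu(K_r)\ll r^{(d-1)(d+2)/2-\epsilon}=r^{\kappa+mn+1-\epsilon}.
\end{equation}

\subsection{Lattices near the critical locus}

We view a $d\times d$ matrix $g$ as a directed graph in which the edge $k\to l$, for $k\ne l$, has weight $|g_{kl}|$. The weight of a walk is the product of the weights of its edges. Paths and cycles have distinct vertices, and cycles have length at least two.

Let $\cK(r)$ be the set of $g\in G$ such that all entries are at most $C$ in absolute value, $|g_{kk}-1|\le Cr$ for all $k$, and every cycle has weight at most $Cr$. The constant $C=C(d)$ may be enlarged finitely many times. For $g\in\cK(r)$, let $\omega_{kl}$ be the largest weight of a path from $k$ to $l$. Then $\omega_{kl}\omega_{lp}\ll\omega_{kp}$ for distinct $k,l,p$, and every cycle of the matrix $(\omega_{kl})$ has weight $O(r)$.

\begin{lem}\label{l:inverse}
Let $g\in\cK(r)$ with $r$ small. The inverse of any principal submatrix of $g$ has diagonal entries $1+O(r)$ and off-diagonal entries $O(\omega_{kl})$. In particular, $\cK(r)$ is closed under inversion and transposition, up to the value of $C$.
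\end{lem}

\begin{proof}
Expanding over permutations shows that every principal minor is $1+O(r)$. In Cramer's formula for the entry $(k,l)$, each term of the numerator contains a path from $k$ to $l$.
\end{proof}

The next result is a stability version of Haj\'os's theorem. Restrictions of this kind, obtained by compactness and geometric arguments, underlie the proof of \eqref{eq:KSY}. We need cycles of every length. Our proof starts from the Fourier description of cube tilings, as in \cite{Kol}.

\begin{prop}\label{p:hajos}
For small $r>0$, every $\Lambda\in K_r$ has a basis in $\cK(r)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:inverse} it suffices to find such a basis for the dual lattice $\Lambda^*$. The $\Lambda$-translates of the centred open cube of side $1-r$ are disjoint, and they miss a part of $\R^d/\Lambda$ of measure at most $dr$. Integrating a non-trivial character, and writing $\sinc x=\sin(\pi x)/(\pi x)$, we get
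\begin{equation}\label{eq:sinc}
\prod_{k=1}^d|\sinc\xi_k|\le2dr\qquad(\xi\in\Lambda^*\setminus\{0\}).
\end{equation}

Suppose that no constant $C$ works, and take a sequence of counterexamples with $r\to0$ and $C\to\infty$. We pass to subsequences freely. By compactness and Haj\'os's theorem, after permuting coordinates, the duals have bases $z\to v$, where $v$ is upper triangular unipotent and $|v_{kl}|\le1/2$ for $k<l$. Applying \eqref{eq:sinc} to the columns of $z$ gives $z_{kk}=1+O(r)$. So the largest weight $\theta$ of a cycle of $z$ satisfies $\theta/r\to\infty$. We may assume that it is always attained by the same cycle.

Call an edge $k\to l$ \emph{large} if $v_{kl}\ne0$, and \emph{small} otherwise. Write $k\rightsquigarrow l$ if $k=l$ or if a path of large edges leads from $k$ to $l$. The extremal cycle has at least one small edge. Let its small edges be $i_\alpha\to k_\alpha$, indexed cyclically so that $k_\alpha\rightsquigarrow i_{\alpha+1}$. Their weights $\epsilon_\alpha$ tend to $0$, and $\theta\asymp\prod\epsilon_\alpha$. In particular $\epsilon_\alpha/r\to\infty$. Put
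\[
S_\alpha=\{k:k\rightsquigarrow i_{\alpha+1}\},\qquad S=\bigcup_\alpha S_\alpha,\qquad S_\alpha^*=S_\alpha\setminus\bigcup_{\beta\ne\alpha}S_\beta.
\]
Let $k\in S_\beta\setminus\{i_\alpha\}$. Consider the closed walk that goes $i_\alpha\to k\rightsquigarrow i_{\beta+1}$ and returns to $i_\alpha$ along the extremal cycle. Its weight is $O(\theta)$. Therefore
\begin{equation}\label{eq:chord}
|z_{i_\alpha k}|\ll\epsilon_\alpha\ \text{ if }\beta=\alpha,\qquad |z_{i_\alpha k}|=o(\epsilon_\alpha)\ \text{ if }\beta\ne\alpha.
\end{equation}
This shows that $k_\alpha\in S_\alpha^*$. Also, a large edge from $S_\alpha^*$ into $S$ ends in $S_\alpha^*$. Hence $i_{\alpha+1}\in S_\alpha^*$, and it is the largest element of this set. We may assume that the linear form
\[
\ell_\alpha(x)=\lim\,\epsilon_\alpha^{-1}\sum_{k\in S_\alpha^*\setminus\{i_\alpha\}}z_{i_\alpha k}x_k
\]
exists. It is non-zero, since its coefficient at $k_\alpha$ is $\pm1$.

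Call an integer vector $x$ supported on $S_\alpha^*$ \emph{admissible} if $(vx)_k\notin\Z\setminus\{0\}$ for all $k\in S_\alpha^*\setminus\{i_{\alpha+1}\}$. We claim that admissible vectors generate $\Z^{S_\alpha^*}$. Choose the coordinates in decreasing order of the index. The coordinate $x_{i_{\alpha+1}}$ is arbitrary. Suppose that the admissible choices of $(x_l)_{l>k}$ generate all integer vectors in these coordinates. Each choice can be extended, by making $|(vx)_k|\le1/2$. Moreover $v_{kl}\notin\Z$ for some $l\in S_\alpha^*$ with $l>k$. So $\sum_{l>k}v_{kl}x_l\notin\Z$ for some admissible choice, and then every value of $x_k$ is allowed. The claim follows by induction.

For each $\alpha$, choose the coordinates in $S_\alpha^*$ admissibly with $\ell_\alpha(x)\ne0$. Choose the remaining coordinates in $S$, in decreasing order, so that $|(vx)_k|\le1/2$. Put $x_k=0$ outside $S$, where we then have $(vx)_k=0$. These later choices do not affect $(vx)_k$ for $k\in S_\alpha^*$.

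Now apply \eqref{eq:sinc} to $\xi=zx$. If $k$ is none of the $i_\alpha$, then $\xi_k$ does not tend to a non-zero integer, so $|\sinc\xi_k|\gg1$. By \eqref{eq:chord},
\[
\xi_{i_\alpha}=x_{i_\alpha}+\epsilon_\alpha\big(\ell_\alpha(x)+o(1)\big),
\]
so $|\sinc\xi_{i_\alpha}|\gg\epsilon_\alpha$. Thus $\theta\ll r$, a contradiction.
\end{proof}

\section{Mixing at small scales}

We filter $L^2(\cX)$ by rank, in the sense of Howe \cite{Howe} and Scaramuzzi \cite{Sca}. Vectors of high rank decay quickly, and a small ball has little mass in low rank. A balance of this kind, between decay and size, is familiar from the work of Sarnak and Xue \cite{SX}.

The automorphism $g\mapsto{}^tg^{-1}$, followed by a permutation of coordinates, interchanges $m$ and $n$. So we assume $m\le n$ in the proof of Theorem \ref{t:mix}. We work in the larger range
\begin{equation}\label{eq:range}
T^{-1/(29d)}\le r\le r_0,
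\end{equation}
which allows us to multiply $r$ by constants later. Let $\pi$ be the representation of $G$ on $L^2(\cX)$, and put $\pi(\nu)=\int\pi(g)\,d\nu(g)$.

\subsection{The rank filtration}

Let $P_i$ be the stabilizer of $\R^i\times\{0\}$. Its unipotent radical $V_i$ is the additive group of $i\times(d-i)$ matrices, which we identify with its dual. Let $1\le k\le n/2$.

\begin{lem}\label{l:rank}
For $k\le i\le d-k$, let $\cH_k$ be the spectral subspace of $\pi|_{V_i}$ that corresponds to the matrices of rank less than $k$. Then $\cH_k$ does not depend on $i$ and is $G$-invariant. Moreover $\cH_1\subset\cH_2\subset\cdots$, and $\cH_1$ is the space of constants.
\end{lem}

\begin{proof}
All these $V_i$ contain the upper right $k\times k$ corner. Let $S$ be the set of matrices of rank at least $k$ whose corner is singular. Under $\SL_i(\R)\times\SL_{d-i}(\R)$, each matrix lies in only a Haar null set of translates of $S$. By Fubini's theorem some translate of $S$ has spectral projection zero, and by conjugation so does $S$.

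Thus $\cH_k$ is the spectral subspace of the corner group for the singular matrices, which does not depend on $i$. It is invariant under $P_k$ and $P_{d-k}$. These generate $G$, because $k<d/2$. The inclusions are seen by taking $i=\lfloor d/2\rfloor$. The last assertion is Moore's ergodicity theorem.
\end{proof}

Let $\nu^+$ and $\nu^-$ be the uniform probability measures on the elements of $U$ and $U^-$ whose off-diagonal entries lie in $[-r,r]$. Put $\mathcal M=\pi(\nu^-)\pi(g_T)\pi(\nu^+)$.

\begin{lem}\label{l:decay}
The norm of $\mathcal M$ on $\cH_k^\perp$ is $O(T^{-57k/232+\epsilon})$.
\end{lem}

\begin{proof}
Let $H=\SL_{d-k}(\R)$ act on the first $d-k$ coordinates. Let $a(R)\in H$ be the positive diagonal matrix that is scalar on the first $m$ coordinates and on the next $n-k$, with ratio $R$. Then $g_T$ is the product of $a(T^\lambda)$ and an element that commutes with $H$. We discard this element, and also the averages over the entries outside $H$, since they have norm at most one. We then rescale the two remaining averages by $a(1/r)$. It remains to bound $\pi(\sigma)$ on $\cH_k^\perp$, where $\sigma$ is the distribution of
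\[
u^-a(R)u,\qquad R=T^\lambda r^2,
\]
and $u$, $u^-$ are independent and uniform in the cubes $[-1,1]^{m(n-k)}$ of $U\cap H$, $U^-\cap H$.

We follow the majorization and tensor power arguments of \cite{CHH,Nevo}. On $\cH_k^\perp$, the spectral measure of $V_{d-k}$ is carried by the matrices of rank $k$. These form one $H$-orbit, so the spectral measure is absolutely continuous. For $f\in\cH_k^\perp$, let $\tilde f$ be the square root of its spectral density. By the Cauchy--Schwarz inequality,
\[
|\langle\pi(g)f,f'\rangle|\le\langle\pi_0(g)\tilde f,\tilde f'\rangle\qquad(g\in H),
\]
where $\pi_0$ is the natural representation of $H$ on the square integrable functions on the dual of $V_{d-k}$. So it suffices to bound $\|\pi_0(\sigma)\|$.

Let $q=\lceil d/k\rceil-1$. Then $d-k\le qk\le d$. Hence $\pi_0^{\otimes q}$ is a multiple of the regular representation $\pi_H$. Jensen's inequality, applied to non-negative matrix coefficients, gives $\|\pi_0(\sigma)\|^q\le\|\pi_H(\sigma)\|$.

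To bound the last norm, let $K=\mathrm{SO}(d-k)$ and let $w$ be the left $K$-invariant Iwasawa function on $H$ for which $\Xi(g)=\int_Kw(gc)\,dc$ is the Harish-Chandra function. It satisfies $\int_Kw(gcg')\,dc=\Xi(g)w(g')$, and it changes by a bounded factor under bounded left translations. Write $c\in K$ as $pu$ with $p\in P\cap H$ and $u\in U\cap H$. For $u$ in the cube, $p$ is bounded, and so is $a(R)pa(R)^{-1}$. The image of Haar measure under $c\mapsto u$ has a density bounded below on the cube. Consequently
\[
\int w(gg')\,d\sigma(g)\ll\int_Kw(a(R)cg')\,dc=\Xi(a(R))\,w(g').
\]
The same bound holds with $g^{-1}$ in place of $g$, by using $P^+$ and $U^-$. Schur's test and the standard estimate for $\Xi$ \cite[Proposition 7.15]{Knapp} give
\[
\|\pi_H(\sigma)\|\ll\Xi(a(R))\ll R^{-m(n-k)/2+\epsilon}.
\]
Since $n-k\ge n/2$ and $q\le d/k$, we get $\|\pi_0(\sigma)\|\ll R^{-mnk/(4d)+\epsilon}$. Finally, $R^{mn/d}=Tr^{2mn/d}\ge T^{57/58}$ by \eqref{eq:range}.
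\end{proof}

\subsection{The mass of a ball in low rank}

Put $p=\lfloor d/2\rfloor$. Let $V\subset V_p$ be the upper right $p\times p$ block of $\SL_{2p}(\R)\subset G$. We claim that five conjugates $V^{(1)},\dots,V^{(5)}$ of $V$ have Lie algebras that span $\mathfrak{sl}_{2p}$.

Take $V$, its transpose, and the conjugates of $V$ by the lower unipotent matrices with blocks $B=I_p,B_1,B_2$, where only scalars commute with both $B_1$ and $B_2$. Modulo the first two, the others give the block diagonal matrices $(-ZB,BZ)$. The choice $B=I_p$ gives all $(-Z,Z)$. The commutators $[B_1,Z]$ and $[B_2,Z]$ span $\mathfrak{sl}_p$, and the claim follows.

Fix a smooth probability density $\beta$ of compact support on $V$. Let $\varphi_i$ be the conjugate on $V^{(i)}$ of the measure $r^{-p^2}\beta(v/r)\,dv$. Let $\varphi_0$ be the normalized indicator of $B(C_1r)$, with $C_1$ a large constant. For $x\in\Omega$, let $f_x$ be the density of the image of $\varphi_1*\dots*\varphi_5*\varphi_0$ under $g\mapsto gx$. The probability densities $\pi(\nu^\pm)f_x$ are $O(r^{-D})$, are supported in $B(Cr)x$, and are $\gg r^{-D}$ on $B(r)x$. Also $\|f_x\|_2^2\ll r^{-D}$.

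\begin{lem}\label{l:mass}
Let $1\le k\le n/2-1$, and let $\Pi$ be the orthogonal projection onto $\cH_{k+1}$. Then $\|\Pi f_x\|_2^2\ll r^{-7kd}$.
\end{lem}

\begin{proof}
By Lemma \ref{l:rank}, the spectrum of each $V^{(i)}$ on $\cH_{k+1}$ lies in the set $\mathcal Z$ of $p\times p$ matrices of rank at most $k$. The part of $\mathcal Z$ of norm at most $R$ is covered by $O(R^{2pk})$ unit balls. To see this, factor each matrix as a bounded $p\times k$ matrix times a $k\times p$ matrix of norm $O(R)$.

Put $\varrho=r^{-\epsilon}$. Choose a smooth $\chi$ that equals $1$ on $\mathcal Z$, is supported within $3\varrho$ of $\mathcal Z$, and has derivatives of order $j$ of size $O(\varrho^{-j})$. Define $\varphi_i'$ by $\widehat{\varphi_i'}=\chi\widehat{\varphi_i}$. Then $\pi(\varphi_i')=\pi(\varphi_i)$ on $\cH_{k+1}$. By Plancherel's theorem and integration by parts,
\[
\|\varphi_i'\|_2^2\ll\varrho^{p^2}r^{-2pk},\qquad |\varphi_i'(v)|\ll_j r^{-p^2}(\varrho\|v\|)^{-j}\quad(j\ge0).
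\]
So we may truncate each $\varphi_i'$ to a fixed small neighbourhood of the identity, with an error smaller than every power of $r$. Call the truncation $\varphi_i''$. Since the convolution below has bounded support and $x\in\Omega$,
\[
\|\Pi f_x\|_2\ll1+\|\varphi_1''*\dots*\varphi_5''*\varphi_0\|_{L^2(G)}.
\]

The product map $V^{(1)}\times\dots\times V^{(5)}\to\SL_{2p}(\R)$ is a submersion near the identity. Hence $\varphi_1''*\dots*\varphi_5''$ has norm $\ll\prod\|\varphi_i'\|_2$ in $L^2(\SL_{2p}(\R))$. This subgroup has codimension at most $2d-1$. By the Cauchy--Schwarz inequality, convolution with $\varphi_0$ multiplies the squared norm by $O(r^{-(2d-1)})$. Altogether,
\[
\|\Pi f_x\|_2^2\ll\varrho^{5p^2}r^{-5kd-2d+1}\ll r^{-7kd}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mix}]
Let $k_0=\lfloor n/2\rfloor$, so that $k_0\ge d/6$. Decompose $L^2(\cX)$ into the constants, the spaces $\cH_{k+1}\ominus\cH_k$ for $1\le k<k_0$, and $\cH_{k_0}^\perp$. Lemmas \ref{l:decay} and \ref{l:mass} give
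\[
|\langle\mathcal Mf_x,f_y\rangle-1|\ll\sum_{1\le k<k_0}r^{-7kd}T^{-57k/232+\epsilon}+r^{-D}T^{-57k_0/232+\epsilon}.
\]
By \eqref{eq:range}, $r^{-7kd}\le T^{56k/232}$ and $r^{-D}\le T^{48k_0/232}$. So the right side tends to $0$ as $T\to\infty$. The bounds on $\pi(\nu^\pm)f_x$ now give the upper estimate for balls of radius $r$ and the lower estimate for balls of radius $Cr$. This proves the theorem.
\end{proof}

We apply the theorem in the following form, which holds for all $m$ and $n$.

\begin{cor}\label{c:horo}
Let $\Omega$ be compact, $x\in\Omega$, and $T^{-1/(30d)}\le r\le r_0(\Omega)$. Let $Q\subset[-1,1]^{mn}$ be a cube of side at least $r$, and let $S\subset\Omega$ be a Borel set. Then
\begin{align}
|\{A\in Q:g_Tu_Ax\in S\}|&\ll|Q|\,\mu(P(r)S),\label{eq:up}\\
|\{A\in Q:g_Tu_Ax\in P(r)S\}|&\gg|Q|\,\mu(S).\label{eq:low}
\end{align}
\end{cor}

\begin{proof}
This is Margulis's thickening argument; see \cite{KM}. For $y$ in a compact set, let $n(y)$ be the number of $A\in Q$ with $g_Tu_Ax\in P(r)y$. We claim that
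\[
n(y)\asymp T^d|Q|r^{D-mn}.
\]
By subdividing $Q$ and moving $x$, we may assume that $Q$ is centred at $0$ and has side $\asymp r$. Near the identity $G=PU=UP$, and $g_T$ does not expand $P$. So, up to constant factors in the radii, $g_T$ sends a point $pu_Ax\in B(r)x$ into $B(r)y$ exactly when $A$ is within $rT^{-\lambda}$ of a point counted by $n(y)$. The counted points are $\gg rT^{-\lambda}$ apart. Theorem \ref{t:mix}, with radii equal to a small and a large multiple of $r$, gives $n(y)(rT^{-\lambda})^{mn}r^{D-mn}\asymp r^{2D}$. This is the claim.

The map $(p,A)\mapsto pg_Tu_Ax$ on $P(r)\times Q$ has Jacobian $\asymp T^d$, and $y$ has $n(y)$ preimages. Hence the preimage of $S$ has measure $\asymp|Q|r^{D-mn}\mu(S)$. Since $P(r)$ has measure $\asymp r^{D-mn}$, we obtain \eqref{eq:low}. Applying the same estimate to $P(r)S$ gives \eqref{eq:up}.
\end{proof}

\section{Upper bound of $\hdim E_{m,n}(\psi)$}

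By periodicity we consider only $A\in[0,1]^{mn}$. The case $\tau=0$ is trivial. Fix $0<\tau'<\tau$, so that $F(t)\le t^{-\tau'}$ for large $t$. By Lemma \ref{l:dani}, every $A\in E_{m,n}(\psi)$ satisfies
\begin{equation}\label{eq:hit}
g_tu_A\Z^d\in K_{t^{-\tau'}}
\end{equation}
for arbitrarily large $t$.

\subsection{Case I: $\tau<1/(60d)$}

Let $T$ be a power of two and put $r=T^{-\tau'}$. Suppose that \eqref{eq:hit} holds for some $t\in[T,2T]$. Then every $A'$ within $rT^{-\lambda}$ of $A$ satisfies
\[
g_Tu_{A'}\Z^d\in S:=\bigcup_{1/2\le\theta\le1}g_\theta K_{Cr}.
\]
The set $P(r)S$ is covered by $O(1/r)$ translates of a set $K_{C'r}$. By \eqref{eq:KSY} and \eqref{eq:up}, these $A'$ form a set of measure $O(r^{\kappa+mn-\epsilon})$. Thus the matrices $A$ are covered by $O(T^dr^{\kappa-\epsilon})$ balls of radius $rT^{-\lambda}$. Summing over $T$ gives
\[
\hdim E_{m,n}(\psi)\le\frac{d-\kappa\tau'}{\lambda+\tau'}.
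\]
Letting $\tau'\to\tau$ proves the upper bound in Theorem \ref{t:main}(1).

\subsection{Case II: $\tau>\tau_1$}

Take $\tau'>\tau_1$ and put $\ell=\operatorname{lcm}(m,n)$. From \eqref{eq:const} one checks that
\begin{equation}\label{eq:b}
b=\frac d2+\frac1\ell-\lambda\delta,\qquad b-\lambda=\frac{(d-2)(d-h)}{2mn},\qquad \delta=\sum_{i=1}^m\Big(n-\Big\lceil\frac{in}m\Big\rceil\Big).
\end{equation}
In particular $b/(\lambda+\tau')<1$. Call a matrix \emph{triangular} if its diagonal entries are $1$ and its non-zero off-diagonal entries form a graph without cycles.

Suppose that \eqref{eq:hit} holds, and put $r=t^{-\tau'}$. By Proposition \ref{p:hajos}, there is $\gamma\in\SL_d(\Z)$ with $g=g_tu_A\gamma\in\cK(r)$. Consider the integer matrices
\begin{equation}\label{eq:XY}
X=\gamma_{JJ}=t^{1/n}g_{JJ},\qquad Y=(\gamma^{-1})_{II}=t^{1/m}(g^{-1})_{II}.
\end{equation}
Since $rt\to0$, the diagonal entries of $X$ all equal one integer $N$. The weight of any cycle of $X$ is an integer of size $O(rt)$, so it vanishes. By Lemma \ref{l:inverse} the same holds for $Y$, with an integer $M$ on the diagonal. Jacobi's identity for complementary minors gives $\det X=\det Y$, that is,
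\[
M^m=N^n=:T.
\]
Therefore $T=L^\ell$ for an integer $L$, and $T=t(1+O(r))$. We replace $t$ by $T$, which only changes the constant in $\cK(r)$.

Write $g=u_Wg^0$ with $W=g_{IJ}g_{JJ}^{-1}$. Then
\[
g^0=\begin{pmatrix}MY^{-1}&0\\g_{JI}&X/N\end{pmatrix}
\]
is triangular. It is a basis of $\Lambda(A_0):=g_Tu_{A_0}\Z^d$, where
\begin{equation}\label{eq:A0}
A=A_0+T^{-\lambda}W.
\end{equation}
By Lemma \ref{l:inverse}, the entries of $W$ and the off-diagonal entries of $g^0=u_W^{-1}g$ are $O(\omega_{kl})$. Hence
\begin{equation}\label{eq:cycles}
\text{every cycle formed from entries of $W$ and $g^0$ has weight $O(r)$.}
\end{equation}

Let $\cA_T$ be the set of $A_0$, modulo integer matrices, such that $\Lambda(A_0)$ has a triangular basis $g^0$ with $g^0_{IJ}=0$. Such $A_0$ and $g^0$ are rational. We need three facts about $\cA_T$. The first is akin to the count of Kloosterman sets in \cite{DR}.

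\begin{lem}\label{l:count}
We have $\#\cA_T\ll T^{d/2+\epsilon}$.
\end{lem}

\begin{proof}
After permuting $I$ and $J$ separately, we may assume that $g^0_{II}$ and $g^0_{JJ}$ are upper triangular. Let $\Delta_j$ be generated by $\Z^m$ and the first $j$ columns of $A_0$. Intersecting $\Lambda(A_0)$ with $\R^J$ and projecting it to $\R^I$, we find
\[
\{q\in\Z^n:A_0q\in\Z^m\}=Ng^0_{JJ}\Z^n,\qquad \Delta_n=M^{-1}g^0_{II}\Z^m.
\]
The first identity gives $[\Delta_j:\Z^m]=N^j$.

The $i$th coordinates of the points of $\Delta_j\cap(\R^i\times\{0\})$ form a group $c_{ij}^{-1}\Z$. Here $1=c_{i0}\mid c_{i1}\mid\dots\mid c_{in}=M$, so the $c_{ij}$ can be chosen in $O(T^\epsilon)$ ways. Given these numbers and $\Delta_{j-1}$, build a triangular basis of $\Delta_j$. Its $i$th vector, multiplied by $c_{ij}/c_{i,j-1}$, is congruent to the $i$th vector of a triangular basis of $\Delta_{j-1}$, modulo the vectors already chosen. This leaves at most $(c_{ij}/c_{i,j-1})^{i-1}$ choices for it. So there are $O(T^\epsilon M^{m(m-1)/2})$ chains $(\Delta_j)$.

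For a given chain, the $j$th column of $A_0$ has at most $N^j$ values modulo $\Z^m$. The total is $O(T^\epsilon M^{m(m-1)/2}N^{n(n+1)/2})=O(T^{d/2+\epsilon})$.
\end{proof}

\begin{lem}\label{l:dyck}
Let $g^0$ be a triangular basis of $\Lambda(A_0)$. Adding any $\delta+1$ edges from $I$ to $J$ to the graph of its non-zero entries creates a cycle.
\end{lem}

\begin{proof}
Otherwise the indices can be ordered so that all edges, old and new, point forward. Let $S$ be an initial segment, with $\alpha$ indices in $I$ and $\beta$ indices in $J$. Then $\Lambda(A_0)\cap\R^S$ has covolume $1$ in $\R^S$. So $u_{A_0}\Z^d\cap\R^S$ has covolume $M^{-\alpha}N^\beta$. The latter lattice meets $\R^I$ in $\Z^{S\cap I}$ and projects onto a finite index subgroup of $\Z^{S\cap J}$. Its covolume is therefore at least $1$, and $\beta/n\ge\alpha/m$.

Thus the $i$th index from $I$ is preceded by at least $\lceil in/m\rceil$ indices from $J$. By \eqref{eq:b}, at most $\delta$ edges from $I$ to $J$ can point forward. This is a contradiction.
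\end{proof}

Let $\prec$ be a strict partial order on $\{1,\dots,d\}$ in which no index of $I$ precedes an index of $J$. Let $\cN_\prec$ be the group of matrices with unit diagonal whose entry $(k,l)$, $k\ne l$, vanishes unless $k\prec l$. Let $\cA_T(\prec)$ consist of the $A_0\in\cA_T$ for which $\Lambda(A_0)$ has a basis $g^0\in\cN_\prec(\Q)$.

If $e=(k,l)$ is a covering pair of $\prec$, then the entry $(k,l)$ is an additive character of $\cN_\prec$. So $\chi_e(A_0)=g^0_{kl}\in\Q/\Z$ does not depend on the choice of basis. Its denominator divides $T$. Indeed, the rows of $Ng^0$ indexed by $J$ are integral, and so is $M(g^0_{II})^{-1}$, as in \eqref{eq:XY}.

Let $\langle x\rangle$ be the distance from $x$ to $\Z$ if $x\notin\Z$, and let $\langle x\rangle=1$ otherwise. Define
\[
\Theta(A_0)=\sum_{\mathfrak F}\prod_{e\in\mathfrak F}\langle\chi_e(A_0)\rangle^{-1}\ge1,
\]
where $\mathfrak F$ runs over the sets of covering pairs that form an undirected forest.

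\begin{lem}\label{l:tail}
We have $\sum_{A_0\in\cA_T(\prec)}\Theta(A_0)\ll T^{d/2+\epsilon}$.
\end{lem}

\begin{proof}
The compact group $(\widehat\Z^\times)^d$ acts on the lattices in $\Q^d$, through the diagonal action on their completions in $\mathbb A_f^d$. This action commutes with the rational matrix $g_T$. For $\cN=U$ and $\cN=\cN_\prec$, strong approximation gives $\cN(\mathbb A_f)=\cN(\Q)\cN(\widehat\Z)$. It follows that the group permutes $\cA_T(\prec)$, and that $\xi=(\xi_1,\dots,\xi_d)$ multiplies $\chi_{(k,l)}$ by $\xi_k\xi_l^{-1}$.

For uniformly distributed $\xi$, these multipliers are independent and uniform along a forest. If $\chi$ has exact denominator $y$, with $1<y\le T$, then the average of $\langle\cdot\rangle^{-1}$ over its unit multiples is at most $(2y/\phi(y))\sum_{j\le y}1/j\ll T^\epsilon$. So $\Theta$ has average $O(T^\epsilon)$ on every orbit. Now apply Lemma \ref{l:count}.
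\end{proof}

\begin{proof}[Completing the upper bound in Theorem \ref{t:main}(2)]
Return to \eqref{eq:A0}, and let $\prec$ be generated by the non-zero off-diagonal entries of $g^0$. Every covering pair $e=(k,l)$ has $g^0_{kl}\ne0$, so $|g^0_{kl}|\ge\langle\chi_e\rangle$.

Choose any $\delta+1$ entries of $W$. By Lemma \ref{l:dyck}, there is a cycle made of some of these entries and of covering pairs. The covering pairs in it form a forest. Since $W$ is bounded, \eqref{eq:cycles} shows that
\[
\text{the product of any $\delta+1$ entries of $W$ is }O(r\Theta(A_0)).
\]

Round each $|W_{ij}|$ up to a power of two that is at least $r$. This places $W$ in one of $O(T^\epsilon)$ boxes, whose sides $w_1\ge w_2\ge\cdots$ are bounded and satisfy $w_1\cdots w_{\delta+1}\ll r\Theta(A_0)$. Let $s=\delta+\sigma$, where $b/(\lambda+\tau')<\sigma\le1$. Covering such a box by cubes of side $w_{\delta+1}$ gives $s$-volume
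\[
\ll w_1\cdots w_\delta\,w_{\delta+1}^\sigma\ll(w_1\cdots w_{\delta+1})^\sigma\ll r^\sigma\Theta(A_0).
\]
By \eqref{eq:A0}, Lemma \ref{l:tail} and \eqref{eq:b}, the matrices $A$ that arise from $T=L^\ell$ have a cover of $s$-volume
\[
\ll T^{d/2-\lambda s-\tau'\sigma+\epsilon}=L^{-1}\,T^{\,b-(\lambda+\tau')\sigma+\epsilon}.
\]
This is summable over $L$ when $\epsilon$ is small. Hence $\hdim E_{m,n}(\psi)\le\delta+b/(\lambda+\tau')$, and we let $\tau'\to\tau$.
\end{proof}

\subsection{Case III: $\tau\ge1/\max\{m,n\}$}

We use only the fact that $g=g_tu_A\gamma\in\cK(t^{-\tau'})$ for some $\gamma\in\SL_d(\Z)$. By Lemma \ref{l:inverse}, this condition is preserved on passing to the dual lattice, which replaces $(m,n,A)$ by $(n,m,-{}^tA)$. So assume that $m\le n$.

Take $\tau'<1/n$ and $t\in[T,2T]$, with $T$ a power of two. Put $r=T^{-\tau'}$ and $N=T^{1/n}$, so that $Nr\ge1$. Round each off-diagonal $|g_{kl}|$ up to a power of two $w_{kl}\ge r$. There are $O(T^\epsilon)$ outcomes, and $w_{kl}w_{lk}\ll r$.

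The rows of $\gamma$ indexed by $J$ equal $t^{1/n}$ times those of $g$. The first diagonal entry of $X=\gamma_{JJ}$ has $O(N)$ values, and then each of the others has $O(Nr)$ values. So the number of choices for these rows is
\[
\ll N^{nd}\,r^{n-1}\,r^{n(n-1)/2}\prod_{j\in J,\,i\in I}w_{ji}.
\]
Each choice extends to $O(1)$ matrices $\gamma$. Indeed, two extensions differ by an integer matrix in $P^+$. Its upper left block is bounded because $T^{-1/m}Y$ and its inverse are bounded, where $Y$ is as in \eqref{eq:XY}. Its upper right block is bounded because $\gamma_{IJ}X^{-1}=-A+o(1)$.

For fixed $\gamma$, the entry $(i,j)$ of $AX+\gamma_{IJ}$ is $O(T^{-1/m}w_{ij})$. So $A$ lies in one of $O(\prod w_{ij}/r^{mn})$ cubes of side $rT^{-\lambda}$, the product being over $i\in I$, $j\in J$. The total number of cubes is $O(T^{d+\epsilon}r^{n(n+1)/2-1})$. Letting $\tau'\to1/n$ and using $n\ge2$, we obtain
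\[
\hdim E_{m,n}(\psi)\le\frac{d-(n+1)/2+1/n}{\lambda+1/n}=\frac{mn}2\cdot\frac{2m+n-1+2/n}{2m+n}\le\frac{mn}2.
\]
This is the upper bound in Theorem \ref{t:main}(3).

\section{Lower bound of $\hdim E_{m,n}(\psi)$}

We estimate Hausdorff contents, using the following criterion of He \cite{He}. For completeness we recall how it follows from Falconer's theorem \cite{Fal}. That theorem says that the $G_\delta$ sets in $\R^k$ which have full $t$-dimensional dyadic net content in every dyadic cube, for all $t<s$, are closed under countable intersections and have dimension at least $s$.

\begin{lem}\label{l:LIP}
Let $E_j\subset\R^k$ be open sets, and let $0<s\le k$ and $c>0$. Suppose that $\limsup_j\cH^s_\infty(E_j\cap Q)\ge c|Q|$ for every dyadic cube $Q$ of side at most $1$. Then $\hdim\limsup E_j\ge s$.
\end{lem}

\begin{proof}
Let $O=\bigcup_{j\ge j_0}E_j$ and $t<s$. Suppose that $O\cap Q$ is covered by dyadic cubes with sides $l_i$, where $\sum l_i^t<|Q|^{t/k}$. Then $\sum l_i^k\le2^{t-k}|Q|$. For each small dyadic $\eta$, a fixed proportion of the subcubes $Q'\subset Q$ of side $\eta$ therefore have $O\cap Q'$ covered by cubes of side less than $\eta$. Each such $Q'$ contributes $\gg\eta^{t-s}|Q'|$ to $\sum l_i^t$. Letting $\eta\to0$ gives a contradiction. So $O$ has full net content in these cubes, and hence in all dyadic cubes. Falconer's theorem now applies.
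\end{proof}

By the mass distribution principle, $\cH^s_\infty(E_j\cap Q)\gg|Q|$ holds if $E_j\cap Q$ carries a probability measure $\nu$ such that
\begin{equation}\label{eq:frost}
\nu(B(x,\rho))\ll\rho^s/|Q|\qquad\text{for all $x$ and all $0<\rho\le1$}.
\end{equation}
Below, the implied constants do not depend on $Q$.

\subsection{Case I: $\tau<1/(60d)$}

Fix $\tau<\tau''<\tau'<1/(60d)$. Let $T$ tend to infinity along a sequence with $F(T)\ge T^{-\tau''}$. Put
\[
r=T^{-\tau'},\qquad \eta=\frac{(\kappa+mn)\tau'}{\lambda+\tau'},\qquad s=mn-\eta=\frac{d-\kappa\tau'}{\lambda+\tau'}.
\]
Let $\cN^-$ be the group of lower triangular unipotent matrices, and let
\[
\Sigma=\{g_\theta v\Z^d:1\le\theta\le2,\ v\in\cN^-\}.
\]
This is the image of a compact submanifold of $P$ of codimension $\kappa$. Consequently, for $r\le r'\ll1$ and a constant $C$,
\begin{equation}\label{eq:tube}
\mu\big(P(r')B(Cr)\Sigma\big)\ll r^{mn}(r')^\kappa.
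\end{equation}
Define the open set $E_T=\{A:g_Tu_A\Z^d\in B(Cr)\Sigma\}$. Since $\cN^-\Z^d\subset K_0$, Lemma \ref{l:dani}(2) gives $\limsup E_T\subset E_{m,n}(\psi)$. Fix a dyadic cube $Q\subset[0,1]^{mn}$. We construct a measure on $E_T\cap Q$ that satisfies \eqref{eq:frost}.

We have $\kappa\tau'<d$, which is equivalent to $\kappa\tau'<\lambda\eta$. So we can choose $1/2=\vartheta_0<\dots<\vartheta_k=1$ with
\begin{equation}\label{eq:grid}
\vartheta_{j+1}\kappa\tau'\le\vartheta_j\lambda\eta\qquad(0\le j<k).
\end{equation}
Put $T_j=T^{\vartheta_j}$. We first select a part of the target whose backward orbit is in a compact set at these times.

Let $t\ge1$ and $\epsilon_0<1$. If $g_t^{-1}u_B^-\Z^d$ has a non-zero vector shorter than $\epsilon_0$, then some $p\in\Z^m$ with $0<\|p\|<\epsilon_0t^{1/m}$ has $Bp$ within $\epsilon_0t^{-1/n}$ of $\Z^n$. The set of such $B\in[0,1]^{mn}$ has measure $O(\epsilon_0^d)$. So there is a compact set $\mathcal U$ of matrices $B$, of measure at least $1/2$, for which all the lattices $g_{T_j/T}u_B^-\Z^d$ lie in a compact set independent of $T$.

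Let $S'$ consist of the points $pg_\theta vu_B^-\Z^d$, where $p\in P^+(r)$, $1\le\theta\le2$, $B\in\mathcal U$, and $v\in\cN^-$ is block diagonal with entries in $[0,1]$. The elements $g_\theta v$ form a submanifold of codimension $\kappa+mn$ in $P^+$. Hence
\[
S'\subset B(r)\Sigma,\qquad\mu(S')\gg r^{\kappa+mn}.
\]
Since the backward flow does not expand $P^+$, all the sets $g_{T_j/T}S'$ lie in one compact set. Define
\[
E'=\{A\in Q:g_{T_0}u_A\Z^d\in P(r)g_{T_0/T}S'\}.
\]
As $r\ge T_0^{-1/(30d)}$, inequality \eqref{eq:low} gives $|E'|\gg|Q|r^{\kappa+mn}$ for large $T$. Since the forward flow does not expand $P$, we have $E'\subset E_T$ if $C$ is large. Moreover, for $A\in E'$, all the lattices $g_{T_j}u_A\Z^d$ lie in a fixed compact set $\Omega$.

Put $r_j=T^{-2\tau'(1-\vartheta_j)}$, so that $r_j\ge r$ and $r_j\ge(T/T_j)^{-1/(30d)}$. For $A\in E'$ we claim that
\begin{equation}\label{eq:local}
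|E'\cap B(A,T_j^{-\lambda})|\ll T_j^{-\lambda mn}\,r^{mn}r_j^\kappa\qquad(0\le j\le k).
\end{equation}
For $j<k$, apply \eqref{eq:up} with base point $g_{T_j}u_A\Z^d$, time $T/T_j$ and radius $r_j$, and use \eqref{eq:tube}. For $j=k$, note that a unit piece of a $U$-orbit meets $B(Cr)\Sigma$ in measure $O(r^{mn})$, because $U$ is transversal to $P$.

Let $\nu$ be normalized Lebesgue measure on $E'$. There are three ranges of $\rho$.

\noindent\textbf{Range 1:} $\rho\ge T_0^{-\lambda}$. Cover $E'\cap B(x,\rho)$ by balls of radius $T_0^{-\lambda}$ centred in $E'$. Then \eqref{eq:local} with $j=0$ gives $\nu(B(x,\rho))\ll\rho^{mn}/|Q|$.

\noindent\textbf{Range 2:} $T_{j+1}^{-\lambda}\le\rho\le T_j^{-\lambda}$. Use balls of radius $T_{j+1}^{-\lambda}$ in the same way. By \eqref{eq:grid} and $2\vartheta_{j+1}-1\le\vartheta_{j+1}$,
\[
|Q|\,\nu(B(x,\rho))\ll\rho^{mn}T^{(2\vartheta_{j+1}-1)\kappa\tau'}\le\rho^{mn}T_j^{\lambda\eta}\le\rho^s.
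\]

\noindent\textbf{Range 3:} $\rho\le T^{-\lambda}$. Use \eqref{eq:local} with $j=k$, and the identity $r^{\kappa+mn}=(rT^{-\lambda})^\eta$. This gives
\[
|Q|\,\nu(B(x,\rho))\ll\min\{\rho,rT^{-\lambda}\}^{mn}(rT^{-\lambda})^{-\eta}\le\rho^s.
\]

Thus \eqref{eq:frost} holds. By Lemma \ref{l:LIP}, $\hdim E_{m,n}(\psi)\ge s$. Letting $\tau'\to\tau$ completes the proof of Theorem \ref{t:main}(1).

\subsection{Case II: $\tau>\tau_1$, and arbitrary $\psi$}

Write $m'=m/h$, $n'=n/h$ and $d'=m'+n'$. For $1\le i\le m$ and $1\le j\le n$, put
\[
e_{ij}=jm'-(i-1)n'.
\]
Call the position $(i,j)$ \emph{low} if $e_{ij}\le0$, a \emph{step} if $0<e_{ij}<d'$, and \emph{free} if $e_{ij}\ge d'$. A position is free exactly when $j>\lceil in/m\rceil$. By \eqref{eq:b}, there are $\delta$ free positions.

The steps are the pairs for which the intervals $((i-1)n',in']$ and $((j-1)m',jm']$ overlap. They form $h$ copies of a staircase with $d'-1$ positions. Along the first copy, $i+j-1$ runs from $1$ to $d'-1$, and $e_{ij}\equiv(i+j-1)m'\pmod{d'}$. So there are $d-h$ steps, and each of the values $1,\dots,d'-1$ is taken by $e_{ij}$ exactly $h$ times.

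\begin{lem}\label{l:stair}
Let $L$ be a prime, let $T=L^\ell$, and suppose that $0<F(T)<1$. Suppose that $A_{ij}=0$ at the low positions and that, at every step,
\begin{equation}\label{eq:step}
\Big|A_{ij}-\frac{x_{ij}}{L^{e_{ij}}}\Big|<\frac{F(T)}{mnL^{d'}}\quad\text{for some integer $x_{ij}$ not divisible by $L$}.
\end{equation}
Then \eqref{eq:sys} is insoluble at $t=T$, whatever the entries at the free positions.
\end{lem}

\begin{proof}
Let $0<\|q\|<T^{1/n}=L^{m'}$, and let $j$ be the largest index with $q_j\ne0$. Let $L^v$ be the exact power of $L$ that divides $q_j$, so that $0\le v<m'$. Choose $i$ with $(i-1)n'<jm'-v\le in'$. Then $(i,j)$ is a step and $1\le e_{ij}-v\le n'$. For $j'<j$ we have $e_{ij'}<e_{ij}-v$, so $(i,j')$ is a step or is low.

If the entries at the steps were exactly $x_{ij}/L^{e_{ij}}$, then $(Aq)_i$ would have exact denominator $L^{e_{ij}-v}$. Its distance to $\Z$ would be at least $L^{-n'}$. The errors in \eqref{eq:step} change it by at most $F(T)L^{-n'}/m$. Hence
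\[
\|Aq-p\|^m\ge(1-F(T)/m)^m/T\ge\psi(T)\qquad\text{for all }p\in\Z^m.\qedhere
\]
\end{proof}

Let $Z\subset\R^{d-h}$ be the set of values at the steps that satisfy \eqref{eq:step} for infinitely many primes $L$. By Lemma \ref{l:stair}, $E_{m,n}(\psi)$ contains a copy of $Z\times\R^\delta$. Therefore, if $Z\ne\emptyset$,
\begin{equation}\label{eq:prod}
\hdim E_{m,n}(\psi)\ge\delta+\hdim Z.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
The points that satisfy \eqref{eq:step} for some prime $L\ge L_0$ form a dense open set. By Baire's theorem $Z\ne\emptyset$, and \eqref{eq:prod} gives the lower bound. If $\tau=\infty$, for example if $F(t)=e^{-t}$, then Section 4.2 shows that equality holds.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{t:main}]
Theorem \ref{t:sharp} gives the lower bound in (3), and in (2) when $\tau=\infty$. Let $\tau_1<\tau<\tau'<\infty$. Put
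\[
\beta=1+\sum_{\text{steps}}e_{ij}=1+\frac{hd'(d'-1)}2=\ell b\ge2,
\]
and fix $0<s<\beta/(d'+\ell\tau')=b/(\lambda+\tau')<1$. By \eqref{eq:prod} it suffices to prove that $\hdim Z\ge s$.

There are arbitrarily large real $L_0$ such that $F(L^\ell)\gg L_0^{-\ell\tau'}$ for all $L\in[L_0,2L_0]$, because $F$ is non-increasing. For each prime $L$ in this range, take the open cubes of radius $\rho_0\asymp L_0^{-d'-\ell\tau'}$ that are centred at the points $(x_{ij}/L^{e_{ij}})$ and on which \eqref{eq:step} holds.

Fix a dyadic cube $Q\subset\R^{d-h}$ of side at most $1$. For large $L_0$, each prime contributes $\asymp|Q|L_0^{\beta-1}$ cubes inside $Q$. Their total number is $\asymp|Q|L_0^\beta/\log L_0$. Let $\nu$ give these cubes equal mass, spread uniformly on each.

\noindent\textbf{Range 1:} $\rho\ge L_0^{1-d'}$. Look at a coordinate with $e_{ij}=d'-1$. For each prime, the ball meets $O(\rho L_0^{\beta-1})$ of the cubes. So $\nu(B(x,\rho))\ll\rho/|Q|$.

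\noindent\textbf{Range 2:} $\rho_0\le\rho<L_0^{1-d'}$. Each prime contributes $O(1)$ cubes. In a coordinate with $e_{ij}=1$, the centres for distinct primes are $\gg L_0^{-2}$ apart. So $O(1+\rho L_0^2)$ primes contribute. Since $\beta\ge2$ and $\rho<1/L_0$,
\[
|Q|\,\nu(B(x,\rho))\ll(L_0^{-\beta}+\rho)\log L_0\ll\rho^s.
\]

\noindent\textbf{Range 3:} $\rho<\rho_0$. The bound for $\rho_0$ gives $|Q|\,\nu(B(x,\rho))\ll(\rho/\rho_0)\rho_0^s\le\rho^s$.

Thus \eqref{eq:frost} holds, and Lemma \ref{l:LIP} gives $\hdim Z\ge s$. Letting $s\to b/(\lambda+\tau')$ and $\tau'\to\tau$ finishes the proof.
\end{proof}

\end{document}
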